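# Sharp $L^2$ stability of the positive mass theorem and the Penrose inequality along inverse mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a three-dimensional region of nonnegative scalar curvature foliated by a smooth inverse mean curvature flow, along which the Hawking mass increases by $\varepsilon$. We prove that the leaf metrics and the mean curvature are within $C\sqrt\varepsilon$ in $L^2$ of those of a Schwarzschild or Euclidean annulus. The only a priori bound assumed is the scale-invariant pinching $|\mathring A|\le\Lambda H$. This removes the ambient curvature, diameter and isoperimetric hypotheses from Allen's stability theorems, and makes them quantitative. Examples show that the rate is optimal, that the pinching cannot be omitted, and that Allen's hypotheses do not imply intrinsic flat convergence.

## 1. Introduction

Let $\Sigma$ be a closed connected surface. Let $\Omega=\Sigma\times[0,T]$ be a Riemannian 3-manifold foliated by a smooth inverse mean curvature flow (IMCF) $\Sigma_t$, so that
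$$g=H^{-2}dt^2+g_{\Sigma_t},\qquad |\Sigma_t|=4\pi r^2,\qquad r=r_0e^{t/2}.$$
Here $H>0$ is the mean curvature of the leaves. We write $A$ for their second fundamental form, $\mathring A$ for its trace-free part, and $R$ for the scalar curvature of $g$. If $R\ge0$, the Hawking mass
$$m_H(\Sigma_t)=\frac r2\Big(1-\frac1{16\pi}\int_{\Sigma_t}H^2\Big)$$
is nondecreasing (Geroch; see [HI]). It is constant for the Schwarzschild metric
$$g_m=H_m^{-2}dt^2+r^2\sigma,\qquad H_m=\frac2r\sqrt{1-\frac{2m}r},$$
where $\sigma$ is the unit round metric on $S^2$. The metric $g_0$ is flat.

*IMCF coordinates* on $\Omega$ are obtained by extending an area-preserving diffeomorphism $(S^2,r_0^2\sigma)\to\Sigma_0$ along the normal trajectories. These are the coordinates used in [A1].

### Previous results

Allen [A1] considers sequences of such regions with $R\ge0$, $m_H(\Sigma_0)\ge0$, fixed $r_0$ and $T$, and the following uniform bounds.

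* **(A)** $0<H_0\le H\le H_1$ and $|A|\le A_1$.
* **(B)** A positive lower bound for the isoperimetric constant of $\Sigma_0$.
* **(C)** On some time interval, a $W^{1,2}$ bound for $\mathrm{Ric}(\nu,\nu)$ and a diameter bound for the leaves.

He proves that if $m_H(\Sigma_0)$ and $m_H(\Sigma_T)$ both tend to $m$, then $g\to g_m$ in $L^2$. No rate is obtained. When $m=0$, (C) may be replaced by the following.

* **(C′)** The ambient sectional curvature $K_{12}$ tangent to $\Sigma_0$ is nonnegative, and $\Sigma_0$ has bounded diameter.

His later papers obtain $W^{1,2}$ convergence [A2] and intrinsic flat convergence [A3] under further hypotheses, again including ambient curvature bounds. To my knowledge these are the best results for this problem.

For the ADM mass, Dong and Song [DS1] proved stability of the positive mass theorem, and Dong [D] proved stability of the Penrose inequality. Both results give measured Gromov–Hausdorff convergence after removing negligible domains. Wang and Zhang [WZ] extended the first to all dimensions, with quantitative estimates off the removed set. Stronger conclusions hold under integral curvature bounds [ABK, DS2]. All of these results need an asymptotically flat end and an upper bound for its ADM mass. The Hawking masses of a compact region provide neither.

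### New results

**Theorem 1.** *For all $T,\Lambda>0$ there are $\varepsilon_0,C>0$ with the following property. Suppose that*
$$R\ge0,\qquad |\mathring A|\le\Lambda H,\qquad m:=m_H(\Sigma_0)\ge0,\qquad \varepsilon:=\frac{m_H(\Sigma_T)-m}{r_0}\le\varepsilon_0 .$$
*Then $\Sigma$ is a sphere, and there are IMCF coordinates in which*
$$\int_{S^2}|r^{-2}g_{\Sigma_t}-\sigma|_\sigma^2\,d\sigma\le C\varepsilon\log\frac{e}{1-2m/r}\quad\text{for every }t\in[0,T],\tag{1.1}$$
$$\int_0^T\!\!\int_{S^2}\Big(\frac H{H_m}-1\Big)^2d\sigma\,dt\le C\varepsilon.\tag{1.2}$$

The pinching condition holds with $\Lambda=A_1/H_0$ under (A), and with $\Lambda=1/\sqrt2$ whenever the leaves are convex. No upper or lower bound on $H$ is assumed. The time integral of the logarithm in (1.1) is bounded in terms of $T$. So the space-time estimates remain uniform in the horizon limit $2m/r_0\to1$.

**Corollary 2.** *If in addition $r_0H\ge h_0>0$, then*
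$$\|g-g_m\|^2_{L^2(\Omega,g_m)}\le C(T,\Lambda,h_0)\,r_0^2\,\big(m_H(\Sigma_T)-m_H(\Sigma_0)\big).$$
*In particular, both main theorems of [A1] hold without (B), (C) or (C′). The convergence in them holds in $L^p$ for every $p<\infty$.*

**Theorem 3.** *Fix $T>0$ and $r_0=1$. For each of the following properties there is a sequence of flows with $R\ge0$, $m_H(\Sigma_0)\ge0$ and $m_H(\Sigma_T)\to0$ that has it.*

*(a) (The rate is optimal.) The leaves are umbilic. In all IMCF coordinates, the left sides of (1.1) and (1.2) are at least $\varepsilon/C>0$.*

*(b) (Pinching cannot be omitted.) The leaves are intrinsically round and $rH/2\to1$ uniformly. Nevertheless $\|g-g_0\|_{L^2}\to\infty$ for every choice of IMCF coordinates.*

*(c) (Distances need not converge.) Conditions (A), (B) and (C′) hold. No subsequence converges to the flat annulus in the Gromov–Hausdorff or the intrinsic flat sense.*

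Part (c) shows that the extension to intrinsic flat convergence proposed in [A1] requires additional hypotheses. Theorem 1 concerns smooth flows only, and $\varepsilon_0$ comes from a compactness argument.

**Method.** The evolution equation of $H$ controls the Gauss curvature of the leaves only after averaging in time. This is why [A1] needs (C) or (C′). We instead uniformize every leaf and test the equation with bounded functions of the conformal factor. The time derivative of that factor is a singular integral of $\mathring A/H$, so no derivative of $A$ appears. The truncation and blow-up arguments are in the spirit of Boccardo–Gallouët [BG] and Brezis–Merle [BM].

## 2. The flow in conformal gauge

On $S^2$, $\langle f\rangle=\bar f$ denotes the mean of $f$. The norms $\|\cdot\|_p$ and the measure $|G|$ of a set refer to normalized round area. For a Euclidean or spherical disc $B$, let $f_B$ be the mean over $B$, and put $\operatorname{osc}_Bf=(|f-f_B|)_B$. The supremum of $\operatorname{osc}_Bf$ over spherical discs is $\|f\|_{BMO}$. Constants depend only on $T$ and $\Lambda$ unless indicated otherwise.

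We use the following standard facts.

* **Onofri's inequality** [O]: $\log\langle e^f\rangle\le\bar f+\frac14\|\nabla f\|_2^2$. Together with the Sobolev inequality it gives
$$\|e^{2(f-\bar f)}-1\|_p\le C_p\|\nabla f\|_2\qquad\text{if }\|\nabla f\|_2\le1,\ p<\infty.\tag{2.1}$$
* **John–Nirenberg** [JN]: if $\operatorname{osc}f\le\beta$ on all discs contained in $10B$, then $(e^{c_*|f-f_B|/\beta})_B\le2$. Here $c_*>0$ is universal.
* **Chen–Li** [CL]: if $-\Delta f=e^{2f}$ on $\mathbb C$ and $\int e^{2f}<\infty$, then $e^{2f}|dz|^2$ is a Möbius pull-back of $\sigma$.
* **Uniformization** of a smooth family of metrics on a sphere can be carried out smoothly in the parameter [AB, ES].
* **Balancing** [DE]: a smooth positive measure on $S^2$ can be moved by a Möbius map so that its centre of mass is $0$. Modulo rotations, this map is unique and is a nondegenerate solution of the centre of mass equation.

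Rescale so that $r_0=1$, and use $r\in I=[1,b]$ as time, where $b=e^{T/2}$. Put
$$\gamma_r=r^{-2}g_{\Sigma_t},\qquad S=|\mathring A|/H\le\Lambda,\qquad e^{2w}=r^3H^2/4 .$$
Since $\partial_tg_{\Sigma_t}=2A/H$, the area form $d\mu$ of $\gamma_r$ is independent of $r$ and has total mass $4\pi$. Moreover
$$|\partial_r\gamma|_\gamma=4S/r.\tag{2.2}$$

Insert the Gauss equation into $\partial_tH=-\Delta H^{-1}-(|A|^2+\mathrm{Ric}(\nu,\nu))/H$. On $\Sigma_t$, with Gauss curvature $K$, this gives
$$K+\Delta\log H=|\nabla\log H|^2+\tfrac12(R+|\mathring A|^2)+H\partial_tH+\tfrac34H^2.$$
After multiplication by $r^2$ it reads
$$K_\gamma+\Delta_\gamma w=|\nabla w|_\gamma^2+\tfrac12r^2R+\tfrac2re^{2w}S^2+\partial_re^{2w}.\tag{2.3}$$

Let $V(r)=\frac1{4\pi}\int e^{2w}d\mu=r-2m_H$. Integrating (2.3) gives $2\,dm_H/dr\ge1-\chi(\Sigma)/2$. We take $\varepsilon_0\le\min\{1,(b-1)/8\}$, which forces $\Sigma$ to be a sphere. By monotonicity,
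$$0<V\le b,\qquad V_0-2\varepsilon\le V\le V_0,\qquad\text{where }V_0:=r-2m>r-1.\tag{2.4}$$

A *gauge* is a smooth family of conformal diffeomorphisms $\Phi_r:(\Sigma,\gamma_r)\to(S^2,\sigma)$. We use it to regard all quantities as functions on $S^2\times I$. Write
$$(\Phi_r)_*\gamma_r=\rho\,\sigma,\qquad\rho=e^{2u},\qquad q=\rho e^{2w},$$
$$X=\partial_r\Phi_r\circ\Phi_r^{-1},\qquad\xi=\operatorname{div}X,\qquad D=\partial_r+X\cdot\nabla .$$
Then $\langle\rho\rangle=1$ and $\langle q\rangle=V$. Differentiating $\gamma_r=\Phi_r^*(\rho\sigma)$ gives
$$Du=-\xi/2,\qquad\partial_r\rho+\operatorname{div}(\rho X)=0,\qquad|\mathcal L_X\sigma-\xi\sigma|=4S/r.\tag{2.5}$$

Equation (2.3) becomes
$$1-\Delta(u-w)=E+\partial_rq+\operatorname{div}(qX),\qquad E:=|\nabla w|^2+\tfrac12r^2\rho R+\tfrac2rqS^2\ge0.$$
Put $a(r)=\|\nabla w\|_2$. Then
$$V'=1-\langle E\rangle,\qquad\int_I\langle E\rangle\,dr=2\varepsilon,\qquad a^2+\tfrac2r\langle qS^2\rangle\le\langle E\rangle.\tag{2.6}$$
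For every Lipschitz function $\phi$ on $S^2\times I$ and almost every $r$, we obtain the basic identity
$$\frac d{dr}\langle\phi q\rangle=\langle qD\phi\rangle+\langle\phi\rangle+\langle\nabla\phi\cdot\nabla(u-w)\rangle-\langle\phi E\rangle.\tag{2.7}$$

The operator $X\mapsto\mathcal L_X\sigma-(\operatorname{div}X)\sigma$ is elliptic, and its kernel consists of the conformal Killing fields. Let $X^\perp$ be the component of $X$ that is $L^2$-orthogonal to this kernel. The Calderón–Zygmund estimate, with its standard linear growth in $p$, gives
$$\|X^\perp\|_{W^{1,p}}\le Cp\|S\|_p\qquad(2\le p<\infty).\tag{2.8}$$
Call a gauge *horizontal* if $X=X^\perp$. In such a gauge
$$|X|\le C,\qquad\|\xi\|_p\le Cp\|S\|_p\le Cp\quad(2\le p<\infty).\tag{2.9}$$

**Lemma 4.** *Every conformal diffeomorphism $(\Sigma,\gamma_s)\to S^2$, $s\in I$, extends to a horizontal gauge on $I$.*

*Proof.* Extend it to some gauge $\Psi_r$, and look for $\Phi_r=M_r\circ\Psi_r$ with $M_r$ Möbius. Then $X=\partial_rM\circ M^{-1}+M_*X^\Psi$, so horizontality is a smooth ODE on the Möbius group. While a solution exists, $|X|\le C$.

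Near an endpoint of the interval of existence, choose three points of $\Sigma$ whose $\Phi$-images are at mutual distance at least $1$. These images stay separated up to the endpoint. Hence $M_r$ stays in a compact set, and the solution continues. ∎

The next lemma is a Yudovich-type argument. Part (b) transfers tail estimates for $u$ from one time to another.

**Lemma 5.** *Assume (2.9).*

*(a) If $\|f\|_1\le M$ and $\|f\|_2\le e^LM$ with $L\ge2$, then $\langle|f\xi|\rangle\le CLM$.*

*(b) Let $\omega:\mathbb R\to(0,1]$ be Lipschitz with $|\omega'|\le p\,\omega$. Let $G\subset\Sigma$ have positive area, and put $y(r)=\langle1_{\Phi_r(G)}\,\omega(u)\rangle$. Then for all $r,r'\in I$,*
$$y(r)\le e^2y(r')^\theta,\qquad\theta=e^{-C(1+p)|r-r'|}.$$

*Proof.* (a) Interpolation gives $\|f\|_{L/(L-1)}\le e^2M$. Now use Hölder's inequality and $\|\xi\|_L\le CL$.

(b) We have $4\pi y=\int_G(\omega(u)e^{-2u})\circ\Phi_r\,d\mu$. By (2.5),
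$$|y'|\le(1+p/2)\langle1_{\Phi_r(G)}\,\omega(u)|\xi|\rangle.$$
Apply (a) with $M=y$ and $L=\log(e^2/y)$. This gives $|L'|\le C(1+p)L$, which integrates to the claim. ∎

Fix $\tau_0>0$ so that $\theta\ge\frac12$ whenever $p\le20$ and $|r-r'|\le\tau_0$.

## 3. Compactness in horizontal gauges

**Lemma 6.** *Take any horizontal gauge and any $s\in I$. Let $c$ be a median of $u(\cdot,s)$, and put $v=u-c$. Then for all $r\in I$ and $J\ge1$,*
$$c+\bar w\le C(1+a),\qquad\langle q\,1_{\{v\le J\}}|\xi|\rangle\le C(J+a^2),\tag{3.1}$$
$$\langle e^{|v|/C}\rangle\le C.\tag{3.2}$$
*Moreover, $v$ lies in a compact subset of $C(I;L^1(S^2))$ that depends only on $T$ and $\Lambda$.*

*Proof.* Both quantities $\langle\min(1,e^{\pm v})\rangle$ are at least $\frac12$ at time $s$. By Lemma 5(b) they are bounded below at all times. Hence
$$|\{v\ge-C_0\}|\ge1/C_0,\qquad|\{v\le C_0\}|\ge1/C_0\qquad(r\in I).\tag{3.3}$$

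Apply Jensen's inequality to $q=e^{2(v+c+w)}$ on the first of these sets. Since $\langle q\rangle\le b$ and $\|w-\bar w\|_2\le a$, we get $c+\bar w\le C(1+a)$. Onofri's inequality then gives $\|q1_{\{v\le J\}}\|_2\le e^{C(J+a^2)}$. Lemma 5(a) completes the proof of (3.1).

Let $v_J=\max(-J,\min(v,J))$. With $\phi=v_J$, identity (2.7) reads
$$\|\nabla v_J\|_2^2=\frac d{dr}\langle v_Jq\rangle+\tfrac12\langle q\xi1_{\{|v|<J\}}\rangle-\langle v_J\rangle+\langle\nabla v_J\cdot\nabla w\rangle+\langle v_JE\rangle .$$
Integrate, using (2.6), (3.1) and Young's inequality:
$$\int_I\|\nabla v_J\|_2^2\,dr\le CJ.\tag{3.4}$$

For each $J$, choose a time at which $\|\nabla v_J\|_2^2\le CJ$. At that time $|\langle v_J\rangle|\le C\sqrt J$, by (3.3) and the Poincaré inequality. For a small fixed $\alpha>0$, Onofri's inequality gives
$$\langle e^{\alpha(|v_J|-J)}\rangle\le2\exp(-\alpha J+C\alpha\sqrt J+C\alpha^2J)\le Ce^{-\alpha J/2}.$$
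By Lemma 5(b), $|\{|v|\ge J\}|\le Ce^{-J/C}$ at *every* time. This proves (3.2).

Summing (3.4) over dyadic $J$ gives $\int_I\langle|\nabla v|^2/(1+v^2)\rangle\le C$. By Hölder's inequality and (3.2), $v$ is bounded in $L^2(I;W^{1,3/2})$. Consequently $\partial_rv=-X\cdot\nabla v-\xi/2$ is bounded in $L^2(I;L^{3/2})$, and $v$ is bounded in $C^{1/2}(I;L^{3/2})$.

Thus each $v(r)$ is within $C\sqrt\tau$ in $L^{3/2}$ of an average over a time interval of length $\tau$. That average has $W^{1,3/2}$ norm at most $C/\sqrt\tau$. Compactness follows from the Rellich and Arzelà–Ascoli theorems. ∎

## 4. Every leaf is almost round

**Proposition 7.** *For each $\beta>0$ the following holds if $\varepsilon$ is small enough in terms of $\beta,T,\Lambda$. Every $\gamma_r$, $r\in I$, has a conformal parametrization with $\|u\|_{BMO}\le\beta$.*

Identify $S^2$ with $\mathbb C\cup\{\infty\}$, and write
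$$e^{2u}\sigma=e^{2\tilde u}|dz|^2,\qquad \tilde u=u+\log\frac2{1+|z|^2}.$$
Call the coordinate $z$ *$\beta$-normalized* if $\operatorname{osc}_B\tilde u\le\beta$ for all Euclidean discs $B$ of radius at most $1$, with equality for the unit disc.

For $0<\beta\le\frac12$, any conformal coordinate can be $\beta$-normalized by an affine change. Indeed, $\nabla\tilde u$ is bounded and tends to zero at infinity. Also $\operatorname{osc}_{B(0,n)}\tilde u\to\operatorname{osc}_{B(0,1)}(2\log|z|)=2/e$ as $n\to\infty$. So there is a disc of least radius on which the oscillation is at least $\beta$. Map this disc to the unit disc.

**Lemma 8.** *Fix $0<\beta\le\beta_0:=\min\{\frac12,c_*/20\}$. Take flows with $\varepsilon_i\to0$, times $s_i\in I$, and $\beta$-normalized coordinates for $\gamma^i_{s_i}$. Then, along a subsequence,*
$$u_i(s_i)\to u_\infty\quad\text{and}\quad\rho_i(s_i)\to e^{2u_\infty}\quad\text{in }L^1(S^2),$$
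*where $e^{2u_\infty}\sigma$ is a Möbius pull-back of $\sigma$.*

*Proof.* In this proof constants may depend on the sequence, but not on $i$. Extend the coordinates to horizontal gauges, and let $v_i=u_i-c_i$ be as in Lemma 6. Put
$$k_i(r)=e^{2(c_i+\bar w_i)}\ \text{ if }a_i(r)\le1,\qquad k_i(r)=0\ \text{ otherwise}.$$
These functions are uniformly bounded by (3.1). Pass to a subsequence such that $s_i\to s$, $v_i\to v$ in $C(I;L^1)$, and $k_i\rightharpoonup k\ge0$ weakly-$*$ in $L^\infty(I)$.

*Step 1: local integrability.* By John–Nirenberg, $e^{20v_i(s_i)}$ is bounded in $L^1_{\rm loc}(\mathbb C)$. Given a compact set $\mathcal K\subset\mathbb C$, apply Lemma 5(b) to a compact neighbourhood of $\mathcal K$, with weight $\min(1,e^{20(v_i-J)})$.

Since $|X_i|\le C$, the transported neighbourhood contains $\mathcal K$ for a uniform time. So there is a closed interval $I_{\mathcal K}$, which is a neighbourhood of $s$ in $I$ and has length at most $\tau_0$, such that for large $i$
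$$|\mathcal K\cap\{v_i(r)\ge J\}|\le C_{\mathcal K}e^{-10J}\qquad(r\in I_{\mathcal K},\ J\ge1).$$
Therefore $e^{2v_i}$ is bounded in $L^4(\mathcal K)$ and converges to $e^{2v}$ in $L^1(\mathcal K)$, uniformly on $I_{\mathcal K}$. Also
$$\|q_i-k_ie^{2v_i}\|_{L^1(\mathcal K)}\le C_{\mathcal K}\,a_i\qquad\text{on }I_{\mathcal K}.\tag{4.1}$$
This follows from (2.1) when $a_i\le1$, and from $\langle q_i\rangle\le b$ when $a_i>1$.

*Step 2: the limit equation.* Let $0\le\psi\in C_c^\infty(\mathbb C)$ be nonzero, with support $\mathcal K$. On $I_{\mathcal K}$, the functions $M_i=\langle\psi e^{2v_i}\rangle$ converge uniformly to a positive limit. Their derivatives $M_i'=\langle e^{2v_i}X_i\cdot\nabla\psi\rangle$ are bounded.

The test function $\phi=\psi/M_i$ therefore has $D\phi$ bounded, and it satisfies
$$\langle\phi e^{2v_i}\rangle=1,\qquad\langle e^{2v_i}D\phi\rangle=0.$$
By (4.1) and (2.7),
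$$\langle\phi q_i\rangle=k_i+O(a_i),\qquad\frac d{dr}\langle\phi q_i\rangle=\frac{\langle\psi-v_i\Delta\psi\rangle}{M_i}+O(a_i+\langle E_i\rangle).$$
The errors tend to zero in $L^1(I_{\mathcal K})$. Hence $\langle\phi q_i\rangle$ converges uniformly, necessarily to $k$. It follows that $k_i\to k$ in $L^1(I_{\mathcal K})$, that $k\in C^1(I_{\mathcal K})$, and that
$$\langle\psi-v\Delta\psi\rangle=k'\,\langle\psi e^{2v}\rangle\qquad\text{on }I_{\mathcal K}.\tag{4.2}$$

Put $\lambda=k'(s)$ and $\tilde v=v(s)+\log\frac2{1+|z|^2}$. Since $\psi$ was arbitrary, $\tilde v$ solves the Euclidean equation $-\Delta\tilde v=\lambda e^{2\tilde v}$ on $\mathbb C$. It is smooth by elliptic regularity. It is nonconstant, because its oscillation on the unit disc is $\beta$.

By (3.2) and Jensen's inequality, the mean of $|\tilde v|$ over $B(0,n)$ is $O(\log n)$. A harmonic function with this growth is constant, so $\lambda\ne0$. The mean $\kappa(n)$ of $\tilde v$ over the circle $|z|=n$ satisfies
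$$2\pi n\,\kappa'(n)=-\lambda\int_{B(0,n)}e^{2\tilde v}.$$
The growth bound therefore forces $\int_{\mathbb C}e^{2\tilde v}<\infty$. If $\lambda<0$, then $\kappa$ is increasing, and Jensen's inequality makes this integral infinite. So $\lambda>0$.

By Chen–Li, $\lambda e^{2v(s)}\sigma$ is a Möbius pull-back of $\sigma$. In particular $v(s)$ is smooth on $S^2$, and
$$\lambda\langle e^{2v(s)}\rangle=1.\tag{4.3}$$

*Step 3: the limit is stationary.* Fix one $\psi$. Since $k\ge0$ and $k'(s)>0$, there is a closed interval $I'\subset I_{\mathcal K}$, a neighbourhood of $s$ in $I$, on which $k>0$ except possibly at $s$.

On $S^2\times I'$ we have $q_i\to ke^{2v}$ in measure, and the limit is positive almost everywhere. By (2.6), $S_i\to0$ in measure, and hence in $L^2$. By (2.8), $X_i\to0$ in $L^2(I';W^{1,2})$. Passing to the limit in
$$\partial_rv_i=-\operatorname{div}(v_iX_i)+(v_i-\tfrac12)\xi_i$$
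shows that $v(r)=v(s)$ on $I'$. By (4.2), $k'=\lambda$ on $I'$.

*Step 4: no area is lost at $z=\infty$.* Let $J_0=1+\max|v(s)|$, so that $\sup_{r\in I'}|\{v_i\ge J_0\}|\to0$. We claim that for large $i$
$$|\{v_i(r)\ge J_0+j\}|\le e^{-8j}\qquad(r\in I',\ j=0,1,2,\dots).\tag{4.4}$$
Otherwise, along a subsequence, let $J=J_i$ be the least $j$ for which this fails at some time. Then $J\to\infty$. Put
$$f=\min(J,(v_i-J_0)_+),\qquad G=\{J_0<v_i<J_0+J\}.$$

By minimality of $J$, $\|1_Ge^{2v_i}\|_3\le C$ on $I'$. At times with $a_i\le1$, Hölder's inequality, (2.1) and (2.9) give
$$\langle q_i1_G(1+|\xi_i|)\rangle\le C|G|^{1/3}\to0$$
uniformly. At times with $a_i>1$, (3.1) gives $\langle q_i1_G(J+|\xi_i|)\rangle\le CJa_i^2$. Hence
$$\int_{I'}\langle q_i1_G(J+|\xi_i|)\rangle\,dr=o(J).\tag{4.5}$$

By (4.3), $\langle q_i1_{\{v_i\le J_0\}}\rangle\to k/\lambda$ in $L^1(I')$. Take $\phi=f-J$, which vanishes where $v_i\ge J_0+J$. Then, in $L^1(I')$,
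$$\langle\phi q_i\rangle=-Jk/\lambda+o(J),\qquad\langle\phi\rangle=-J+o(J).$$
Identity (2.7) reads
$$\|\nabla f\|_2^2=\frac d{dr}\langle\phi q_i\rangle-\langle\phi\rangle+\tfrac12\langle q_i1_G\xi_i\rangle+\langle\nabla f\cdot\nabla w_i\rangle+\langle\phi E_i\rangle .$$
Integrate it against a fixed nonzero cutoff $\eta\ge0$ supported in the interior of $I'$. Because $k'=\lambda$, the first two terms on the right cancel up to $o(J)$. By (4.5), (2.6) and Young's inequality,
$$\int\eta\|\nabla f\|_2^2\,dr=o(J).$$

So $\|\nabla f\|_2^2=o(J)$ at some time in $I'$. Also $\langle f\rangle=o(J)$ uniformly on $I'$. At that time, Onofri's inequality gives $\langle e^{20(f-J)}\rangle\le e^{-20J+o(J)}$. By Lemma 5(b),
$$|\{v_i(r)\ge J_0+J\}|\le e^{-10J+o(J)}\qquad\text{for all }r\in I'.$$
This contradicts the choice of $J$ and proves (4.4).

By (4.4), $e^{2v_i(s_i)}$ is bounded in $L^3(S^2)$, so it converges in $L^1$ to $e^{2v(s)}$. In particular $e^{-2c_i}=\langle e^{2v_i(s_i)}\rangle\to1/\lambda$. The lemma follows with $u_\infty=v(s)+\frac12\log\lambda$. ∎

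*Proof of Proposition 7.* Suppose there are flows with $\varepsilon_i\to0$ and leaves $\gamma^i_{s_i}$ for which $\|u_i\|_{BMO}>\beta$ in every conformal parametrization. Apply Lemma 8 and compose with a fixed Möbius map. Along a subsequence we get parametrizations with $u_i\to0$ and $\rho_i\to1$ in $L^1$.

There are spherical discs $B_i$ with $\operatorname{osc}_{B_i}u_i>\beta$, and their radii must tend to zero. Use a stereographic coordinate centred at the centre of $B_i$. For large $i$, the Euclidean oscillation of $\tilde u_i$ on $B_i$ is at least $\beta/3$.

Now normalize this coordinate with the constant $\min\{\beta_0,\beta/3\}$. The disc $B(z_i,\varrho_i)$ of least radius used in the normalization has $\varrho_i\to0$. By Lemma 8, along a subsequence and for some fixed $n$, the disc $B(z_i,n\varrho_i)$ carries at least half the area of $\gamma^i_{s_i}$. Its round area tends to zero. This contradicts $\rho_i\to1$ in $L^1$. ∎

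## 5. The sharp estimate on one leaf

From now on we use a *balanced* gauge, meaning that $\langle\rho\ell\rangle=0$ for all $r$ and all linear functions $\ell$ on $S^2\subset\mathbb R^3$. A smooth balanced gauge exists by [DE] and the implicit function theorem.

If $\|u\|_{BMO}\le\beta$ is small, then John–Nirenberg and $\langle e^{2u}\rangle=1$ give
$$\|u\|_6+\|\rho-1\|_2\le C\beta,\qquad\langle e^{20|u|}\rangle\le C.\tag{5.1}$$
So the parametrizations of Proposition 7 are balanced by Möbius maps close to the identity. Such maps send discs to discs and have Jacobian uniformly close to $1$. They therefore keep the $BMO$ norm small.

By uniqueness of balancing, we may assume that $\|u\|_{BMO}\le\beta$ and (5.1) hold in the balanced gauge for all $r\in I$. Here $\beta$ is as small as we wish if $\varepsilon_0$ is small.

Estimate (2.9) also holds in this gauge. Write $X=X^\perp+X^{\rm rot}+\nabla\ell$, with $X^{\rm rot}$ a Killing field and $\ell$ linear. Differentiating the balancing condition gives $\langle\rho X\cdot\nabla\ell\rangle=0$. Since $X^{\rm rot}\cdot\nabla\ell$ is linear, it follows that
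$$\|\ell\|_{C^2}^2\le C\langle\rho|\nabla\ell|^2\rangle\le C\langle\rho|X^\perp|^2\rangle\le C\|S\|_2^2 .$$
Together with (2.8), this gives (2.9).

Put $h=e^w/\sqrt V$, so that $\langle\rho h^2\rangle=1$. By Jensen's inequality,
$$Ve^{-2\bar w}=\langle\rho e^{2(w-\bar w)}\rangle\ge e^{2\bar u}\ge\tfrac12.$$
If $a\le1$, the left side is $1+O(a)$ by (2.1). Hence
$$\|h^2\|_4\le2e^{4a^2}\ \text{ always},\qquad\|h^2-1\|_4\le Ca\ \text{ if }a\le1.\tag{5.2}$$
We also have $\langle\rho(h-1)^2\rangle\le2$ and $S^2\le2h^2S^2+2\Lambda^2(h-1)^2$. With (2.6), it follows that for all $r\in I$
$$\langle\rho(h-1)^2\rangle\le Ca^2,\qquad\langle\rho S^2\rangle\le C\langle E\rangle/V.\tag{5.3}$$

**Proposition 9.** *There is $r_*\in I^+:=[\frac{1+b}2,b]$ with $\|\nabla\rho(r_*)\|_{3/2}\le C\sqrt\varepsilon$.*

*Proof.* Put
$$\phi=\arctan u,\qquad U=\operatorname{arsinh}u,\qquad Y^2=\Big\langle\frac{|\nabla u|^2}{1+u^2}\Big\rangle=\|\nabla U\|_2^2 .$$
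Pointwise, $|\rho-1-2U|+|\phi-U|\le C|U||u|e^{2|u|}$. By (5.1) and the Hölder and Sobolev inequalities,
$$\|\rho-1-2U\|_2+\|\phi-U\|_2\le C\beta\|U\|_{W^{1,2}}.$$
The function $\rho-1$ is orthogonal to the spherical harmonics of degrees $0$ and $1$. The next eigenvalue of $-\Delta$ is $6$. Thus $\|U\|_2^2\le\frac16Y^2+C\beta^2\|U\|_{W^{1,2}}^2$. For small $\beta$ we conclude that
$$\|\phi\|_2+\|\rho-1\|_2\le CY,\qquad\langle\phi(\rho-1)\rangle\le(\tfrac13+C\beta)Y^2\le\tfrac12Y^2.\tag{5.4}$$

Let $\zeta=q-V\rho=V\rho(h^2-1)$. By (2.5) and (2.6),
$$\frac d{dr}\langle\phi V\rho\rangle=(1-\langle E\rangle)\langle\phi\rho\rangle+V\langle\rho D\phi\rangle.$$
Subtracting this from (2.7) gives
$$\frac d{dr}\langle\phi\zeta\rangle=Y^2-\langle\phi(\rho-1)\rangle+\langle\zeta D\phi\rangle-\langle\nabla\phi\cdot\nabla w\rangle-\langle\phi E\rangle+\langle E\rangle\langle\phi\rho\rangle .$$
We have $|\phi|\le\pi/2$, $|D\phi|\le|\xi|/2$ and $\|\nabla\phi\|_2\le Y$. So (5.4) yields
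$$\tfrac12Y^2\le\frac d{dr}\langle\phi\zeta\rangle+\tfrac12\langle|\zeta\xi|\rangle+aY+\pi\langle E\rangle.\tag{5.5}$$

We claim that on $I^+$
$$|\langle\phi\zeta\rangle|+\langle|\zeta\xi|\rangle\le C(aY+\langle E\rangle).\tag{5.6}$$

If $a\le1$, then $\|\zeta\|_2\le Ca$ by (5.1) and (5.2). On $I^+$ we have $V\ge(b-1)/4$. So (2.9), (5.3) and (5.4) give
$$\|\xi\|_2^2\le C\|S\|_2^2\le C\langle\rho S^2\rangle+C|\{\rho<\tfrac12\}|\le C(\langle E\rangle+Y^2).$$
Now (5.6) follows from the Cauchy–Schwarz inequality.

If $a>1$, then $\|\zeta\|_1\le2b$ and $\|\zeta\|_2\le Ce^{4a^2}$. By Lemma 5(a), the left side of (5.6) is at most $Ca^2\le C\langle E\rangle$. This proves the claim.

Multiply (5.5) by $\eta^2$, where $\eta\ge0$ is a fixed nonzero cutoff supported in the interior of $I^+$. Integrating by parts and using (5.6), we get
$$\int\eta^2Y^2\,dr\le C\int(\eta\,aY+\langle E\rangle)\,dr.$$
By Young's inequality and (2.6), $\int\eta^2Y^2\,dr\le C\varepsilon$. So $Y(r_*)^2\le C\varepsilon$ for some $r_*\in I^+$. Finally,
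$$\|\nabla\rho\|_{3/2}\le2\big\|\rho\sqrt{1+u^2}\big\|_6\,Y\le CY.\qquad∎$$

## 6. An area-preserving parametrization

We use the heat-flow transport map of Kim and Milman [KM].

**Lemma 10.** *There are universal constants $\beta_1,C>0$ with the following property. Let $\rho=e^{2u}$ be smooth, with $\langle\rho\rangle=1$. Suppose that*
$$\|u\|_{BMO}\le\beta,\qquad\delta:=\|\nabla\rho\|_{3/2}\le\beta,\qquad\beta\le\beta_1.$$
*Then there is an area-preserving diffeomorphism $F:(S^2,\sigma)\to(S^2,\rho\sigma)$ with*
$$\|F^*(\rho\sigma)-\sigma\|_2\le C\delta,\qquad\|F^*(\rho\sigma)\|_p\le C\quad\text{for }1\le p\le1/(C\beta).$$

*Proof.* Let $\rho_s=e^{s\Delta}\rho$. Let $G_s$ be the flow of $W_s=-\nabla\log\rho_s$, with $G_0=\mathrm{id}$. Since $W_s$ decays exponentially in every $C^k$, the maps $G_s$ converge smoothly to a diffeomorphism $G_\infty$. Put $F=G_\infty^{-1}$.

We have $\partial_s\rho_s+\operatorname{div}(\rho_sW_s)=0$. So the metrics $G_s^*(\rho_s\sigma)$ all have the same area form, and $F$ is area-preserving. The $s$-derivative of $G_s^*(\rho_s\sigma)$ is the pull-back of the trace-free part of $-2\rho_s\nabla^2\log\rho_s$. Put
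$$N_s=|\nabla^2\log\rho_s|,\qquad Z=2\int_0^\infty N_s\circ G_s\circ F\,ds.$$
Integration in $s$ and Minkowski's inequality give
$$e^{-Z}\sigma\le F^*(\rho\sigma)\le e^Z\sigma,\qquad\|Z\|_p\le2\int_0^\infty\langle\rho_sN_s^p\rangle^{1/p}ds.\tag{6.1}$$

For $s\ge1$ we have $N_s\le C\delta e^{-s}$. Now let $s\le1$ and $B=B(x,\sqrt s)$. The heat kernel satisfies
$$|\nabla_x^jp_s(x,y)|\le Cs^{-1-j/2}e^{-d(x,y)^2/(Cs)}\quad(j\le2),\qquad p_s(x,y)\ge\frac1{Cs}\quad(y\in B).$$
By Jensen's inequality, $\rho_s(x)\ge e^{2u_B}/C$. By John–Nirenberg, the mean of $|e^{2(u-u_B)}-1|$ over $2^kB$ is at most $C\beta(k+1)e^{C\beta k}$. Integrate $\nabla^j_xp_s$ against $\rho-e^{2u_B}$ and sum over dyadic annuli. This gives $s^{j/2}|\nabla^j\rho_s|\le C\beta\rho_s$ for $j=1,2$. Therefore
$$N_s\le C\beta/s,\qquad\rho_sN_s\le|\nabla^2\rho_s|+Cs^{-1/2}|\nabla\rho_s|.\tag{6.2}$$

The standard $L^{3/2}\to L^4$ smoothing estimates for the heat equation on a closed surface are
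$$\|\nabla^j\rho_s\|_4\le Cs^{-(j-1)/2-5/12}\|\nabla\rho\|_{3/2}\qquad(j=1,2).$$
So $\|\rho_sN_s\|_4\le C\delta s^{-11/12}$. Also $\langle\rho_s^{-8}\rangle\le\langle\rho^{-8}\rangle\le C$, by Jensen's inequality and (5.1). Hölder's inequality now gives
$$\langle\rho_sN_s^3\rangle^{1/3}\le C\delta s^{-11/12}.$$
Interpolating with (6.2) gives $\langle\rho_sN_s^p\rangle^{1/p}\le C\beta s^{-1+1/(4p)}$ for $p\ge3$.

By (6.1), $\|Z\|_3\le C\delta$ and $\|Z\|_p\le C\beta p$ for all $p\ge1$. Summing the exponential series gives $\langle e^{Z/(C\beta)}\rangle\le2$, which proves the second assertion. For small $\beta_1$ it also gives
$$\|e^Z-1\|_2\le\|Z\|_3\|e^Z\|_6\le C\delta,$$
which proves the first. ∎

## 7. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Apply Lemma 10 at the time $r_*$ of Proposition 9, and parametrize $\Sigma$ by $\Phi_{r_*}^{-1}\circ F$. Since $d\mu$ is independent of $r$, this defines IMCF coordinates. In them,
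$$\|\gamma_{r_*}-\sigma\|_2\le C\sqrt\varepsilon.$$
For the rest of this section, norms are taken in these coordinates. Then (5.3) becomes
$$\|h-1\|_2^2\le C\langle E\rangle,\qquad\|S\|_2^2\le C\langle E\rangle/V,\tag{7.1}$$
where $\langle E\rangle$ is still the function of $r$ in (2.6).

Let $Z_r=\big|\int_{r_*}^r4S\,ds/s\big|$, so $Z_r\le2\Lambda T$. By (2.2), $e^{-Z_r}\gamma_{r_*}\le\gamma_r\le e^{Z_r}\gamma_{r_*}$. Hence
$$|\gamma_r-\sigma|\le C|\gamma_{r_*}-\sigma|+CZ_r.$$
The times with $V_0\le4\varepsilon$ form a set of length at most $4\varepsilon$, on which we use $S\le\Lambda$. At all other times $V\ge V_0/2$. By (7.1), (2.6) and the Cauchy–Schwarz inequality,
$$\|Z_r\|_2^2\le C\varepsilon^2+C\varepsilon\int_{\min(r,r_*)}^b\frac{ds}{s-2m}\le C\varepsilon\log\frac e{1-2m/r}.$$
This proves (1.1).

Next, $H/H_m=h\sqrt{V/V_0}$. By (2.4),
$$|H/H_m-1|\le|h-1|+\min\Big\{1,\frac{2\varepsilon}{r-1}\Big\}.$$
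The square of the last term has integral at most $4\varepsilon$ over $I$. With (7.1) and (2.6), this proves (1.2). ∎

*Proof of Corollary 2.* The lower bound on $H$ gives $1-2m/r\ge1-2m/r_0\ge h_0^2/4$ and $H/H_m\ge h_0/2$. Hence
$$|g-g_m|_{g_m}^2=(H_m^2/H^2-1)^2+|\gamma_r-\sigma|^2\le C(H/H_m-1)^2+|\gamma_r-\sigma|^2 .$$
The volume form of $g_m$ is at most $Cr_0^3\,d\sigma\,dt$. So the estimate follows from Theorem 1.

Now take a sequence satisfying (A) whose two boundary Hawking masses tend to $m_\infty$. Then $\varepsilon_i\to0$, and $g_{m_i}\to g_{m_\infty}$ uniformly. This gives convergence in $L^2$.

By Propositions 7 and 9, Lemma 10 applies with $\beta=\beta_i\to0$. So for each fixed $p$, the metrics are eventually bounded in $L^p$. Interpolation gives convergence in every $L^p$, $p<\infty$. ∎

## 8. Proof of Theorem 3

Let $\gamma_r$ be metrics on $S^2$ with a common area form of total mass $4\pi$. Then
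$$g=e^{-2f}dr^2+r^2\gamma_r$$
is foliated by IMCF, with $H=2e^f/r$ and $e^{2w}=re^{2f}$.

Suppose that $\gamma=e^{2u}\sigma$ and $f$ are independent of $r$. Then the leaves are umbilic, and (2.3) and the Gauss equation give
$$\tfrac12r^2e^{2u}R=1-\Delta(u-f)-|\nabla f|^2-e^{2(u+f)},\tag{8.1}$$
$$r^2e^{2u}K_{12}=1-\Delta u-e^{2(u+f)}.\tag{8.2}$$
In this case $m_H=\frac r2(1-\langle e^{2(u+f)}\rangle)$. If $R\ge0$, integrating (8.1) gives $m_H\ge\frac r2\|\nabla f\|_2^2\ge0$.

For $0<\tau<1$ we also use the function $y=1+\tau-x_3$ on $S^2$. It satisfies
$$\Delta\log y=\frac{\tau(2+\tau)}{y^2}-1,\qquad|\nabla y|^2=1-x_3^2\le2y.\tag{8.3}$$

### (a) The rate

Let $P=x_3^2-\frac13$, so that $\Delta P=-6P$. For $\delta\to0$ take
$$u=2\delta P-c,\qquad f=\delta P-M\delta^2,$$
where $c=O(\delta^2)$ is chosen so that $\langle e^{2u}\rangle=1$. The terms of order $\delta$ in (8.1) cancel. So $R\ge0$ for a large fixed $M$ and small $\delta$.

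We have $m_H=O(\delta^2)$ and $0<\varepsilon\le C\delta^2$. Since $H/H_m=1+\delta P+O(\delta^2)$, the left side of (1.2) is at least $\delta^2/C$.

Let $F:(S^2,\sigma)\to(S^2,\gamma)$ be any area-preserving diffeomorphism. The function $x_3\circ F$ has mean zero, by symmetry of $u$. The Poincaré inequality and conformal invariance of the Dirichlet integral give
$$2\langle x_3^2e^{2u}\rangle\le\langle|\nabla(x_3\circ F)|^2\rangle\le\tfrac23+C\|F^*\gamma-\sigma\|_1.$$
The left side equals $\frac23+8\delta\langle P^2\rangle+O(\delta^2)$. Hence $\|F^*\gamma-\sigma\|_2\ge\delta/C$.

### (b) The pinching condition

We use metrics of Bartnik's quasi-spherical type [B]. Let $\tau\to0$, and put $\delta=\tau^{1/10}$ and $n=\tau^{-2/5}$.

Choose two smooth planar twist flows $\alpha_1^s,\alpha_2^s$ supported in the unit disc. Each rotates the circles about its centre with an angular speed depending on the radius. Their derivatives are rotations composed with $\mathrm{Id}+sB_j$, where $B_j$ is a shear with $B_j^2=0$. Take distinct centres and overlapping shear regions, so that $B_2B_1\not\equiv0$. The area-preserving map $\Theta=\alpha_2^n\circ\alpha_1^{-n}$ then satisfies, on the unit disc,
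$$\int|d\Theta|^2=\int|(\mathrm{Id}+nB_2)(\mathrm{Id}-nB_1)|^2\ge n^4/C.$$

Rescale by $\sqrt\tau$ and transplant to the cap $\{y\le2\tau\}$ by the equal-area azimuthal chart. Run the two twists during the middle third of $I$. This gives an area-preserving isotopy $\Phi_r$ of $S^2$, equal to the identity on the first third of $I$ and to the transplanted $\Theta$ on the last third. Its velocity $X$ is supported in the cap, and
$$|X|\le Cn\sqrt\tau,\qquad|\nabla X|\le Cn,\qquad\langle|d\Theta|^2\rangle\ge\tau n^4/C\to\infty .$$

Put $\gamma_r=\Phi_r^*\sigma$. In the gauge $\Phi_r$, define $f$ by
$$e^{-f}=1+\delta+\delta\log(3/y).$$
Then $f\le0$ and $f\to0$ uniformly, so $0\le m_H\to0$. By (2.3) and (8.3),
$$\tfrac12r^2R=(1-\delta e^f-e^{2f})+\delta e^f\,\frac{\tau(2+\tau)}{y^2}-2e^{2f}(S^2+rX\cdot\nabla f).$$
The first term is nonnegative, because $e^f\le1/(1+\delta)$. The last term vanishes off the cap and is $O(n^2)=O(\tau^{-4/5})$ on it. On the cap, the middle term is at least $\delta/(4\tau)=\tau^{-9/10}/4$. So $R\ge0$ for small $\tau$.

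A $2\times2$ matrix of determinant one has the same norm as its inverse. Hence, for every area-preserving $F$,
$$\langle|d\Theta|^2\rangle=\big\langle\operatorname{tr}\big((F^*\sigma)^{-1}F^*\Theta^*\sigma\big)\big\rangle\le\|F^*\sigma\|_2\,\|F^*\Theta^*\sigma\|_2 .$$
The two factors are the values of $\|F^*\gamma_r\|_2$ on the first and last thirds of $I$. So $\|g-g_0\|_{L^2}\to\infty$ for every choice of $F$.

### (c) Distances

We shorten one radial line. The idea comes from the drawstrings of Lee–Naber–Neumayer [LNN] and Kazaras–Xu [KX]. The point here is that it can be done within (A), (B) and (C′).

Let $\delta\to0$, and define $\tau$ by $\delta\log\frac{2+\tau}\tau=1$. Put
$$P=\delta\log\frac{2+\tau}y\in[0,1],\qquad u=4P-P^2-c,\qquad f=P-6\sqrt\delta,$$
where $c\ge0$ is chosen so that $\langle e^{2u}\rangle=1$. We have $P=1$ at the north pole and $P\to0$ elsewhere. So $c\to0$ and $m_H\to0$.

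By (8.3), $\delta-\Delta P\ge0$ and
$$N:=\delta-\Delta P+|\nabla P|^2\ge\delta^2(1+\tau+x_3)/y\ge0.$$
We compute
$$-\Delta(u-f)-|\nabla f|^2=-(3-2P)\Delta P+|\nabla P|^2\ge N-3\delta,$$
$$-\Delta u=-(4-2P)\Delta P+2|\nabla P|^2\ge N-4\delta.$$
So the right sides of (8.1) and (8.2) are both at least
$$1+N-4\delta-e^{10P-12\sqrt\delta}.$$
Where $P\le\sqrt\delta$, this is at least $1-4\delta-e^{-2\sqrt\delta}$, which is positive for small $\delta$. Where $P\ge\sqrt\delta$, we have $y\le3e^{-1/\sqrt\delta}$, so $N\ge\delta^2e^{1/\sqrt\delta}/3\to\infty$. Hence $R>0$ and $K_{12}>0$ for small $\delta$.

The functions $u$ and $f$ are uniformly bounded, and the leaves are umbilic. So (A), (B) and (C′) hold, and the metrics are uniformly bi-Lipschitz to $g_0$.

Every subsequence has a further subsequence whose distance functions converge uniformly to a distance $d_\infty$, which is bi-Lipschitz to the flat one. The space $(\Omega,d_\infty)$ is then both the Gromov–Hausdorff limit and the intrinsic flat limit (compare [HLS, Appendix]). For the latter, the Kuratowski embeddings into $C(\Omega)$ are uniformly Lipschitz and converge uniformly. The linear homotopies to the limit embedding therefore give fillings whose masses tend to zero.

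The radial line over the north pole has length $e^{-1+6\sqrt\delta}(b-1)$. So the two boundary components are at $d_\infty$-distance at most $(b-1)/e$. In the flat annulus their distance is $b-1$. An isometry is a homeomorphism and preserves boundary components, so the limit is not the flat annulus. ∎
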